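\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

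\title{Stability of all higher syzygy bundles on a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We prove that every sufficiently high multiple of an ample line bundle has stable syzygy bundles in all homological degrees at once.

Let $X$ be a projective variety of dimension $n\ge 2$ over an algebraically closed field $\kk$, with an ample line bundle $A=\OO_X(1)$. The characteristic and the singularities are arbitrary. The \textit{syzygy sheaf} $M_F$ of a globally generated sheaf $F$ is defined by
\[ 0\lra M_F\lra H^0(F)\otimes\OO_X\lra F\lra 0. \]
Given a torsion-free sheaf $E$ and an integer $d$, one can iterate this construction:
\[ M^0_d(E)=E,\qquad M^{i+1}_d(E)=M_{M^i_d(E)(d)}. \]
For $d\gg0$ the process never stops, and it computes the minimal free resolution of the module $\bigoplus_{m\ge1}H^0(E(md))$ over the ring
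\[ R^{(d)}=\bigoplus_{m\ge0}H^0(\OO_X(md)). \]
Up to a twist, $M^i_d(E)$ is the sheaf of $i$-th syzygies. For $E=\OO_X$ one gets the resolution of the residue field, and the bundles $M^i_d(\OO_X)$ govern the Koszul property of $R^{(d)}$ (see \cite{He}).

On a smooth curve of genus $g\ge2$, Butler \cite{Bu}, extending \cite{EL}, showed that $M_F$ is stable whenever $F$ is stable of slope $>2g$. His bound does not involve the rank, so it can be applied repeatedly, and all the higher syzygy bundles of a line bundle of degree $\ge 2g+2$ are stable. In higher dimensions the literature concerns the case $i=1$. Projective space was treated by Flenner \cite{Fl} and Coand\u{a} \cite{Coa}. Ein, Lazarsfeld and Mustopa \cite[Theorem A]{ELM} proved that on a smooth surface $M^1_d(P)=M_{dA+P}$ is $A$-stable for every line bundle $P$ and $d\gg0$. They conjectured the same in all dimensions, and this was established by Rekuski \cite{Re1}. In higher rank there are results for del Pezzo surfaces \cite{Re2} and for Ulrich bundles \cite{Mo1}, and Mondal \cite{Mo2} has recently shown that on any smooth surface $M^1_d(E)$ is slope stable for $d\gg0$ exactly when $E$ is Gieseker stable. In these theorems the bound on $d$ depends on $E$. Since $M^i_d(E)$ varies with $d$, and its rank is of order $d^{ni}$, they cannot be iterated with $d$ fixed, even once.

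We show that nevertheless a single bound works for every $i$.

\begin{theoremalpha}\label{ThmA}
Let $E\neq0$ be a torsion-free sheaf on $X$. There is an integer $d_0$ such that the following hold for all $d\ge d_0$ and all $i\ge1$.
\begin{enumerate}
\item[(i)] $M^i_d(E)$ is slope stable (resp.\ slope semistable) with respect to $A$ if and only if $E$ is Gieseker stable (resp.\ Gieseker semistable).
\item[(ii)] The functor $M^i_d$ takes the Gieseker Harder--Narasimhan filtration of $E$ to the slope Harder--Narasimhan filtration of $M^i_d(E)$.
\end{enumerate}
\end{theoremalpha}

\noindent The main theorem of \cite{ELM} is the case $n=2$, $i=1$, $E=P$. Taking $E=\OO_X$ and letting $i$ vary, we obtain:

\begin{corollaryalpha}\label{CorB}
If $d\gg0$, then every syzygy module of $\kk$ over $R^{(d)}$ defines an $A$-stable vector bundle on $X$. In particular, all of these graded modules are indecomposable.
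\end{corollaryalpha}

In view of \cite{ELM}, one would hope to be allowed to twist by $dA+P$, rather than by $dA$, at every stage. This turns out to be false already on a quadric surface. For a line bundle $L$, write $M^i_L(E)$ for the sheaves obtained by twisting by $L$ at each step.

\begin{propositionalpha}\label{PropC}
Let $X=\PP^1\times\PP^1$ and $L=\OO(\alpha,\beta)$ with $\alpha,\beta\ge2$. If $A$ is any ample class not proportional to $L$, then $M^i_L(\OO_X)$ fails to be $A$-semistable for all $i\gg0$.
\end{propositionalpha}

To prove Theorem \ref{ThmA} we look for a property of $E$ that passes to $M_{E(d)}$ with constants independent of the rank. Given a subsheaf $F\subseteq E$, a general complete intersection $Y\subseteq X$ and a fixed twist $t$, consider the amount by which $h^0(F(t)|_Y)$ falls short of its proportional share of $\chi(E(t)|_Y)$. We require this defect to be non-negative when $Y$ is a curve, and not too negative by comparison when $\dim Y\ge2$.

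To see why such a property should persist, take the simplest subsheaves of $M_{E(d)}$, namely the kernels $G$ of the maps $W\otimes\OO_X\to E(d)$ with $W\subseteq H^0(E(d))$. Roughly speaking, the defect of $G$ compares the fraction of all sections that $W$ accounts for on $Y$ with the corresponding fraction on $X$. The argument behind Green's hyperplane restriction theorem \cite{Gr} shows that this fraction can only increase under restriction, up to an error of relative size $1/d$. We control the error by dividing $W$ by a bounded number of general equations. We then show that an arbitrary subsheaf $G$ is close to such a kernel, the distance being bounded by a constant times its defect on curves. As in \cite{Bu} and \cite{Re1}, we study $G$ through the corresponding quotient of the trivial bundle. All the estimates are linear in the dimensions involved, which is why the rank of $E$ never appears.

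Theorem \ref{ThmA} and its corollary are proved in Section 1. Section 2 contains the proof of Proposition \ref{PropC} and a few questions.

\section{Proof of the Main Theorem}

\subsection{Set-up, and reduction to one step}

Gieseker (semi)stability is preserved by extension of the ground field \cite[\S1.3, \S1.5]{HL}, and slope (semi)stability descends. So we may assume that $\kk$ has infinite transcendence degree over its prime field. \textit{Generic} will mean generic over a finitely generated field of definition of all the objects chosen earlier. Dimensions computed from generic choices do not depend on those choices, and two successive generic choices may be made in either order.

For a torsion-free sheaf $F\ne 0$ put $p^F(t)=\chi(F(t))/\rk F$. The slope $\mu(F)$ is $(n-1)!$ times the coefficient of $t^{n-1}$ in $p^F-p^{\OO_X}$. When $X$ is smooth this is the usual number $c_1(F)\cdot A^{n-1}/\rk F$.

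Fix $e$ such that $\OO_X(e)$ and $\OO_X(e+1)$ are very ample. The letter $h$ always denotes a generic divisor in one of these two linear series, or its equation, and $j\in\{e,e+1\}$ is its \textit{degree}. A \textit{slice} is an intersection $Y$ of at most $n$ such divisors, $Y=X$ being allowed. Its \textit{type} is the list of their degrees. The letter $C$ always denotes a slice of dimension one, and $Y'\subseteq Y$ means that $Y'$ is obtained from $Y$ by cutting further. Slices are reduced, and they are integral in positive dimension. Restriction to a slice preserves the exactness of previously chosen sequences and the torsion-freeness of previously chosen sheaves. Two generic points on a slice of positive dimension form a generic pair of points of $X$. We write
\[ R_t=H^0(\OO_X(t)),\qquad s_Y(t)=\chi(\OO_Y(t)),\qquad p^F_Y(t)=\frac{\chi(F(t)|_Y)}{\rk F}, \]
so that $p^F_Y(t)-p^F_Y(t-j)=p^F_{Y\cap h}(t)$. Fix $b$ such that for every $t\ge b$ and every slice $Y$: the integer $t$ lies in $e\NN+(e+1)\NN$, the bundle $\OO_Y(t)$ is very ample without higher cohomology, and $R_t$ maps onto $H^0(\OO_Y(t))$.

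We need three more constants. The first is a number $\gamma>0$, sufficiently small in terms of $n$ and $e$ alone. The second is an integer $a\ge b$, large enough that
\begin{equation}\label{a.large}
(a-b-e)\deg\OO_C(1)\ >\ s_C(b+e)\qquad\text{for all } C.
\end{equation}
The third is a number $K$ exceeding by at least $2$ the absolute values of the coefficients of $s_X$. From now on, the constants in $O(\cdot)$ and in ``$d\gg0$'' depend only on $X,A,e,b,a,K$, unless we say otherwise.

The \textit{defect} of a subsheaf $F\subseteq E$ is
\[ f_{Y,t}(F)\ =\ \rk F\cdot p^E_Y(t)-h^0(F(t)|_Y), \]
the slice being chosen after $F$.

\begin{definition}
A torsion-free sheaf $E\neq0$ is \textit{$d$-admissible} if:
\begin{enumerate}
\item[(A1)] $H^i(E(t))=0$ for all $i>0$ and $t\ge a$;
\item[(A2)] the coefficients of $p^E$ have absolute value at most $K$;
\item[(A3)] for all $F\subseteq E$, all $a\le t\le a+e$ and all slices $C\subseteq Y$,
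\[ f_{C,t}(F)\ge0\qquad\text{and}\qquad f_{Y,t}(F)\ge-\gamma\, d^{\dim Y-1}f_{C,t}(F). \]
\end{enumerate}
\end{definition}

The first two conditions are easily propagated. Suppose that $E$ satisfies (A1) and that $d\ge a+n(e+1)$. Then $E(d)$ is $0$-regular with respect to both $\OO_X(e)$ and $\OO_X(e+1)$. Hence it is globally generated, and
\begin{equation}\label{mult}
H^0(E(d))\otimes R_t\lra H^0(E(d+t))\quad\text{is surjective for } t\ge b.
\end{equation}
It follows that $M=M_{E(d)}$ satisfies (A1), and that $E\mapsto M$ is exact on sheaves satisfying (A1). Moreover $\rk M=(p^E(d)-1)\rk E$, and
\begin{equation}\label{pM}
p^M_Y(t)\ =\ s_Y(t)-\frac{p^E_Y(d+t)-s_Y(t)}{p^E(d)-1}.
\end{equation}
If $E$ satisfies (A2), then the coefficients of $p^M$ differ from those of $s_X-1$ by $O(1/d)$. So $M$ satisfies (A2) for $d\gg0$.

The theorem rests on the next three statements. The first starts an induction, and the second, which is the main point, continues it.

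\begin{lemma}\label{Start}
Let $E$ be Gieseker semistable. If $a$ and $K$ are large enough, then $E$ is $d$-admissible for all sufficiently large $d$. (Here the bounds depend on $E$.)
\end{lemma}

\begin{proposition}\label{Step}
For $d\gg0$, the following holds for every $d$-admissible sheaf $E$. The sheaf $M=M_{E(d)}$ is $d$-admissible and slope semistable, and it is slope stable if $E$ is Gieseker stable.
\end{proposition}

The third is numerical. For a polynomial $g(t)=\sum_{l=1}^n g_l\,t^{n-l}/(n-l)!$ put $\|g\|=\sum|g_l|d^{-l}$. Call $g$ \textit{$d$-positive} if $g\ne0$ and $g_ld^{-l}\ge-\gamma\|g\|$ for all $l$. A fixed $g$ with positive leading coefficient is $d$-positive for all large $d$.

\begin{lemma}\label{Order}
Let $E',E''$ satisfy \textup{(A1)} and \textup{(A2)}, let $d\gg0$, and put $M'=M_{E'(d)}$, $M''=M_{E''(d)}$. If $p^{E'}-p^{E''}$ is $d$-positive, then so is $p^{M'}-p^{M''}$, and $\mu(M')>\mu(M'')$.
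\end{lemma}

We first deduce the main results from these.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $N_1,\dots,N_r$ be the Gieseker Harder--Narasimhan factors of $E$. Choose $a$, $K$ and $d_0$ so that for $d\ge d_0$ each $N_l$ is $d$-admissible, each $p^{N_l}-p^{N_{l+1}}$ is $d$-positive, and Proposition \ref{Step} and Lemma \ref{Order} apply. By induction on $i$, the sheaves $M^i_d(N_l)$ are $d$-admissible, and for $i\ge1$ they are slope semistable of strictly decreasing slopes. By exactness they are the factors of the induced filtration of $M^i_d(E)$. This proves (ii), and the semistable case of (i).

Slope stability implies Gieseker stability. So if $E$ is Gieseker stable, the same induction shows that all the $M^i_d(E)$ with $i\ge 1$ are slope stable. If $E$ is Gieseker semistable but not stable, pick $E'\subset E$ with $0<\rk E'<\rk E$ and $p^{E'}=p^E$, and take $a$ so large that $E'$ satisfies (A1) as well. By \eqref{pM}, $M^i_d(E')$ is a subsheaf of $M^i_d(E)$ of smaller positive rank and of the same slope.
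\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
Put $\Omega_i=\bigoplus_{m\ge1}H^0(M^i_d(\OO_X)(md))$, so that $\Omega_0$ is the irrelevant ideal of $R^{(d)}$. By \eqref{mult}, $\Omega_i$ is generated by its first graded piece, and its module of relations is $\Omega_{i+1}$ up to a shift. Thus the $\Omega_i$ are the syzygy modules of $\kk$, and Theorem \ref{ThmA} applies. They are torsion-free, so a non-trivial graded splitting of one of them would split a stable bundle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Start}]
Only (A3) needs proof. Let $F\subseteq E$ have rank $\rho>0$. Suppose that $H^1(F(t)|_C)\neq0$. By duality there is a non-zero map $F(t)|_C\to\omega_C$, whose kernel is a twist of a subsheaf of $E|_C$ of rank $\rho-1$. Hence
\[ h^0(F(t)|_C)\ \le\ h^0(\omega_C)+h^0(E|_C)+(\rho-1)\,t\deg\OO_C(1). \]
Since $p^E_C(t)-t\deg\OO_C(1)$ is constant, we get $f_{C,t}(F)>0$ once $t$ is large, independently of $F$. If instead $H^1(F(t)|_C)=0$, then $f_{C,t}(F)$ is a positive multiple of $\mu(E)-\mu(F)\ge0$. So for large $a$ the first inequality of (A3) holds, with equality only if $\mu(F)=\mu(E)$.

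If $f_{C,t}(F)>0$, then $f_{C,t}(F)\ge1/\rk E$, while $f_{Y,t}(F)\ge-h^0(E(t)|_Y)$. So the second inequality holds for large $d$.

If $\mu(F)=\mu(E)$, then the saturation $\ol F$ lies in a bounded family, by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. So for $t$ large, independently of $F$,
\[ f_{Y,t}(F)\ \ge\ f_{Y,t}(\ol F)\ =\ \rho\,\big(p^E_Y(t)-p^{\ol F}_Y(t)\big). \]
Only finitely many polynomials $p^E-p^{\ol F}$ occur. Each is zero or has positive leading coefficient, and this property is preserved by taking differences. So the right side is non-negative for $t\ge a$ if $a$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Order}]
Put $g=p^{E'}-p^{E''}$ and $\tilde g=p^{M'}-p^{M''}$. By \eqref{pM},
\[ (p^{E''}(d)-1)\,\tilde g(t)\ =\ \frac{g(d)}{p^{E'}(d)-1}\big(p^{E'}(d+t)-s_X(t)\big)-g(d+t). \]
Comparing coefficients gives, for $1\le k\le n$,
\[ (p^{E''}(d)-1)\,k!\,\tilde g_kd^{-k}\ =\ \sum_{l=1}^n l!\left(\binom nl-\binom kl\right)g_ld^{-l}+O(\|g\|/d). \]
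For $k<n$ the weights in the sum lie between $1$ and $n!$. As $\gamma$ is small, the sum is then at least $\|g\|/2$, and $\tilde g_k>0$. For $k=n$ the sum vanishes, so $\tilde g_nd^{-n}=O(\|\tilde g\|/d)$. Both assertions follow, because $\tilde g_1=\mu(M')-\mu(M'')$.
\end{proof}

\subsection{Restricting linear series}

It remains to prove Proposition \ref{Step}. For the rest of the section $E$ is $d$-admissible and $d\gg0$, and we write $p_Y=p^E_Y$.

If $W$ is a space of sections of a torsion-free sheaf, we denote by $W|_Y$ its image under restriction, by $WR_u$ the span of its products with $R_u$, and by $(W:h)$ the space of sections $w$ with $hw\in W$. Thus $\dim W=\dim(W:h)+\dim W|_h$. Given $F\subseteq E$ and an arbitrary subspace $W\subseteq H^0(F(t)|_Y)$, put
\[ \delta(W)\ =\ \rk F\cdot p_Y(t)-\dim W. \]

\begin{lemma}\label{Green}
Let $k=\dim Y\ge1$ and $t\ge d/2$. Let $h$ have degree $j$, and put $m=\lfloor(t-a)/j\rfloor$. Then
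\[ k\,\delta(W)\ \ge\ m\,\delta(W|_h)\ \ge\ 0. \]
\end{lemma}

\begin{proof}
Put $t_0=t-mj\in[a,a+e]$, and cut out a flag $Y=Y_k\supset\dots\supset Y_0$ by divisors of degree $j$. Define integers $H_i(r)$ for $r\ge0$ by
\[ H_i(0)=h^0(F(t_0)|_{Y_i}),\qquad H_i(r)=H_i(r-1)+H_{i-1}(r),\qquad H_{-1}=0. \]
For a subspace $U\subseteq H^0(F(t_0+rj)|_{Y_i})$ put $u(U)=H_i(r)-\dim U$. Then $u(U)=u(U:h)+u(U|_h)$ for $r\ge1$, and so $u\ge0$ by induction. We claim that for $i\ge1$
\begin{equation}\label{u.ineq}
i\,u(U)\ \ge\ r\,u(U|_h).
\end{equation}
This is clear if $r\le i$. For $r>i$ we use induction on $i+r$ and Green's device of a second generic divisor $h'$ of degree $j$. Since $(U:h)|_{h'}\subseteq(U|_{h'}:h)$, we have
\[ u\big((U:h)|_{h'}\big)\ \ge\ u(U|_{h'})-u(U|_{h'\cap h})\ \ge\ \Big(1-\frac{i-1}{r}\Big)u(U|_{h'}), \]
where the term $u(U|_{h'\cap h})$ is zero if $i=1$. Also $u(U|_{h'})=u(U|_h)$. Applying the inductive hypothesis to $(U:h)$, we find
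\[ i\,u(U)\ \ge\ \Big((r-1)\Big(1-\frac{i-1}r\Big)+i\Big)u(U|_h)\ =\ \Big(r+\frac{i-1}r\Big)u(U|_h), \]
which proves \eqref{u.ineq}.

The numbers $\phi_i(r)=\rk F\cdot p_{Y_i}(t_0+rj)-H_i(r)$ satisfy the same recursion as the $H_i(r)$. Their initial values are $f_i=f_{Y_i,t_0}(F)$, and $f_0=0$. Therefore $\phi_i(m)=\sum_{l=1}^i\binom{m+i-l-1}{i-l}f_l$, and
\[ k\,\phi_k(m)-m\,\phi_{k-1}(m)\ =\ \sum_{l=1}^k\frac{l\,m^{k-l}}{(k-l)!}\big(1+O(1/m)\big)f_l. \]
We have $m\ge d/(3e+3)$, and by (A3) we have $f_1\ge0$ and $f_l\ge-\gamma d^{l-1}f_1$. As $\gamma$ is small in terms of $n$ and $e$, the sum is non-negative. Adding this to \eqref{u.ineq} gives $k\,\delta(W)\ge m\,\delta(W|_h)$. Finally $\delta\ge0$ on slices of dimension zero, and hence on all slices by induction.
\end{proof}

It is convenient to normalize. For $W\subseteq H^0(F(t))$, and a slice $Y$ chosen after $W$, set
\[ \eps_Y(W)\ =\ \frac{\delta(W|_Y)}{p_Y(t)}\ =\ \rk F-\frac{\dim W|_Y}{p_Y(t)}. \]
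By (A2), the ratio $\pi_Y=p_{Y\cap h}(t)/p_Y(t)$ equals $(j\dim Y)/t+O(d^{-2})$. Provided that all the twists involved are at least $d/2$, we have:
\begin{align}
\eps_Y(W)&\le(1-\pi_Y)\,\eps_Y(W:h)+\pi_Y\,\eps_{Y\cap h}(W), &&\text{with equality if } Y=X;\label{E1}\\
0\le\eps_{Y'}(W)&\le(1+O(d^{-1}))\,\eps_Y(W) &&\text{if } Y'\subseteq Y;\label{E2}\\
\eps_Y(W)&\le(1+O(d^{-2}))\,\eps_Y(W:h);\label{E3}\\
\eps_Y(WR_u)&\le(1+O(d^{-2}))\,\eps_Y(W) &&\text{if } u\in e\NN+(e+1)\NN,\ u=O(1).\label{E4}
\end{align}
Indeed, \eqref{E1} holds because $(W:h)|_Y\subseteq(W|_Y:h)$, and \eqref{E2} follows from Lemma \ref{Green}. Together they give \eqref{E3}. This in turn gives \eqref{E4}, since $W\subseteq(WR_j:h)$.

Now fix $\beta\in[b,b+e]$ and write $\heps_Y(W)=\eps_Y(WR_\beta)$. The estimates above give $\heps_Y\le(1+O(1/d))\eps_X$. The next lemma removes the error term, at the price of mixing in a little of $\heps_C$.

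\begin{lemma}\label{Sharp}
Let $0<\omega\le1$, and let $C\subseteq Y\neq X$ be slices. If $d$ is large in terms of $\omega$ and the fixed constants, then for all $2d/3\le t\le d$ and all $W\subseteq H^0(F(t))$,
\[ \eps_X(W)\ \ge\ \omega\,\heps_C(W)+(1-\omega)\,\heps_Y(W). \]
In particular $\eps_X(W)\ge\heps_C(W)$.
\end{lemma}

\begin{proof}
Denote the right side by $\Theta(W)$. For $\alpha\ge0$, let $P(\alpha,t)$ be the assertion that $\eps_X(W)\ge(1-\alpha/d)\Theta(W)$ for all $F\subseteq E$ and all $W\subseteq H^0(F(t))$. Enlarging $F$ adds the same non-negative number to $\eps_X(W)$ and to $\Theta(W)$. So it is enough to check this assertion when $W$ generates $F(t)$.

By \eqref{E2} and \eqref{E4}, there is an $\alpha_0=O(1)$ such that $P(\alpha_0,t)$ holds for all $t\ge d/2$. Let $j$ be a degree occurring in the type of $Y$. We claim that if $\alpha\le\alpha_0$ and $d/2+j\le t\le d$, then
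\[ P(\alpha,t-j)\ \Longrightarrow\ P\big(\max\{\alpha-\omega/2,\,0\},\,t\big). \]
Applying this $\lceil2\alpha_0/\omega\rceil$ times proves the lemma.

So let $W$ generate $F(t)$, and take $h$ of degree $j$. Put $W'=(W:h)$ and $x=\eps_{X\cap h}(W)$, and abbreviate $\Theta=\Theta(W)$, $\heps_C=\heps_C(W)$. By \eqref{E2}, \eqref{E4} and the choice of $j$,
\begin{equation}\label{x.big}
\heps_C,\ \heps_Y(W)\ \le\ (1+O(1/d))\,x.
\end{equation}
Since $W'R_\beta\subseteq(WR_\beta:h)$, \eqref{E3} gives $\heps_Y(W')\ge\heps_Y(W)-O(x/d^2)$. On the curve one does better. Since $W$ generates $F(t)$ and $R_\beta$ separates the points of $C\cap h$, we have $\heps_{C\cap h}(W)=0$. So \eqref{E1} gives $\heps_C(W')\ge(1+j/t)\heps_C-O(x/d^2)$. Hence
\[ \Theta(W')\ \ge\ \Theta+\frac{\omega j}t\,\heps_C-O(x/d^2). \]
Now apply \eqref{E1} on $X$, together with $P(\alpha,t-j)$:
\[ \eps_X(W)\ \ge\ \Big(1-\frac\alpha d\Big)\Theta+\frac{\omega j}t\,\heps_C+\frac{nj}t\,(x-\Theta)-O(x/d^2). \]
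By \eqref{x.big}, $n(x-\Theta)\ge\omega(x-\heps_C)-O(x/d)$. Therefore
\[ \eps_X(W)\ \ge\ \Big(1-\frac\alpha d\Big)\Theta+\frac{\omega j}t\,x-O(x/d^2)\ \ge\ \Big(1-\frac{\alpha-\omega/2}d\Big)\Theta \]
for large $d$, as claimed.
\end{proof}

\subsection{Subsheaves of the syzygy sheaf}

We begin with some remarks about an arbitrary torsion-free sheaf $Q$, generically generated by a vector space $W\to H^0(Q)$. The \textit{rank} of a subspace of $W$ at a point $z$ is the dimension of its image in the fibre $Q|_z$. For generic $z$ we view the dual $Q^*_z$ of this fibre as a subspace of $W^*$, and for a generic pair of points we put
\[ \tau(Q)=\dim(Q^*_z\cap Q^*_{z'}). \]
Thus the elements of $W$ vanishing at $z$ have rank $\rk Q-\tau(Q)$ at $z'$. For $t\ge b$ set
\[ \sigma_{Y,t}(Q,W)\ =\ \dim(WR_t)|_Y-s_Y(t)\rk Q. \]
Then
\begin{equation}\label{sigma}
\sigma_{Y,t}\ge0,\qquad \sigma_{C,t+j}\ge\sigma_{C,t},\qquad \sigma_{C,t}\ge\rk Q-\tau(Q).
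\end{equation}
For the first, multiply $\rk Q$ generically independent sections by $R_t$. For the second, note that $WR_{t+j}$ maps onto the sum of the fibres along $C\cap h$, with kernel containing $hWR_t$. For the third, take generic points $z_1,\dots,z_s,z'\in C$, where $s=s_C(t)$. Then $WR_t$ maps onto $\bigoplus Q|_{z_l}$. Choose $y\in R_t$ vanishing at $z_2,\dots,z_s$ but not on $C$. The kernel contains $yw$ for each $w\in W$ vanishing at $z_1$, and these products have rank $\rk Q-\tau(Q)$ at $z'$.

\begin{lemma}\label{Interp}
Let $Y$ be a slice of positive dimension and let $U\subseteq H^0(Q)$ be a subspace, possibly depending on $Y$. Suppose that $\dim U|_C\le N$ for the slices $C\subseteq Y$ of some fixed type. Then for each $\xi>0$ there is a subspace $U'\subseteq U$, of codimension at most $c(\xi,n)N$, whose rank at a generic point of $Y$ is at most $\xi N$.
\end{lemma}

\begin{proof}
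If $Y$ is a curve, take the kernel of restriction to $Y$. Otherwise put $m=\lceil2/\xi\rceil$, and choose generic divisors $Y_1,\dots,Y_m\subset Y$ of a degree that is used to cut $C$ out of $Y$. By induction on the dimension there are subspaces $U_l\subseteq U$, of codimension at most a constant times $N$, having rank $\le\xi N/2m$ at a generic point of $Y_l$. Let $U'=\bigcap U_l$.

Now choose $C\subset Y$ generic, points $z_l\in C\cap Y_l$, and a generic point $z\in C$. Let $r_l$ be the rank at $z$ of the elements of $U$ vanishing at $z_1,\dots,z_l$. Since the $z_l$ are independent generic points of $C$, it is also their rank at $z_{l+1}$ when $l<m$. Hence $r_0\ge\dots\ge r_m$ and $\sum r_l\le\dim U|_C\le N$, so that $r_m\le\xi N/2$. Each $z_l$ is also a generic point of $Y_l$, so vanishing at all of them imposes at most $\xi N/2$ conditions on $U'$. Thus $U'$ has rank at most $\xi N$ at $z$.
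\end{proof}

We turn to condition (A3) for $M=M_{E(d)}$. Fix $t\in[a,a+e]$ and the types of slices $C\subseteq Y$. Fix also a degree $j$ occurring in the type of $C$, and write
\[ t=\beta+qj\qquad\text{with } \beta\in[b,b+e]. \]
This is the $\beta$ to be used in defining $\heps$. Put
\[ V=H^0(E(d)),\qquad \lambda_Y=p_Y(d+t)-s_Y(t),\qquad c_Y=\frac{\lambda_Y}{p_X(d)-1}. \]
Thus $0<c_Y=O(1)$, and $c_C=O(1/d)$ because $n\ge2$.

Let $G\subseteq M$ be a subsheaf. Saturating $G$ can only decrease its defects, so we may assume that $Q=(V\otimes\OO_X)/G$ is torsion-free. By \eqref{pM},
\[ f_{Y,t}(G)\ =\ \sigma_{Y,t}(Q,V)-c_Y\rk G. \]
For $W\subseteq V$ let $Q_W\subseteq Q$ be the subsheaf generated by $W$. We choose $W$ so as to maximize
\[ \dim W-2\rk Q_W. \]
Let $F(d)$ be the image of $Q_W$ under the natural map $Q\to E(d)$, and let $\ol Q$ be $Q/Q_W$ modulo torsion. Put
\[ \rho=\rk F,\qquad \kappa=\rk Q_W-\rho,\qquad g=\dim V/W-\rk\ol Q. \]
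Then
\begin{equation}\label{rkG}
\rk G\ =\ (\dim W-\rho-\kappa)+g.
\end{equation}
The numbers $\kappa$ and $g$ measure how far $G$ is from being the kernel of $W\otimes\OO_X\to E(d)$. All the quantities $\eps$ below are taken relative to $F$. Define
\[ \psi_Y\ =\ \sigma_{Y,t}(Q_W,W)-\lambda_Y\big(\rho-\eps_X(W)\big). \]
We have $\dim W=p_X(d)(\rho-\eps_X(W))\le p_X(d)\rho$, and hence $c_Y(\dim W-\rho-\kappa)\le\lambda_Y(\rho-\eps_X(W))$. Also $\sigma_{Y,t}(Q,V)\ge\sigma_{Y,t}(Q_W,W)+\sigma_{Y,t}(\ol Q,V/W)$. Therefore
\[ f_{Y,t}(G)\ \ge\ \psi_Y+\sigma_{Y,t}(\ol Q,V/W)-c_Y\,g. \]
By the maximality of $W$, each subspace $U\subseteq V/W$ generates a subsheaf of $\ol Q$ of rank at least $\frac12\dim U$. Apply this to the $g$-dimensional space of elements vanishing at a generic point. By \eqref{sigma} we get $\sigma_{C,t}(\ol Q,V/W)\ge g/2$. So for $d\gg0$,
\begin{equation}\label{split}
f_{C,t}(G)\ \ge\ \psi_C+g/3,\qquad f_{Y,t}(G)\ \ge\ \psi_Y-O(g).
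\end{equation}

The remaining estimate is the following. Note that its three terms are non-negative, by \eqref{E2} and Lemma \ref{Sharp}.

\begin{lemma}\label{Main}
One has $\psi_C\ge0$, and
\[ \kappa+\eps_X(W)+d\big(\eps_X(W)-\heps_C(W)\big)\ =\ O(\psi_C). \]
\end{lemma}

Assuming this for the moment, we can finish the argument.

\begin{proof}[Proof of Proposition \ref{Step}]
By \eqref{split} and Lemma \ref{Main}, $f_{C,t}(G)\ge0$, and both $\psi_C$ and $g$ are $O(f_{C,t}(G))$. Suppose that $k=\dim Y\ge2$. Since $Q_W$ maps to $E(d)$, we have
\[ \sigma_{Y,t}(Q_W,W)\ \ge\ p_Y(d+t)\big(\rho-\eps_Y(WR_t)\big)-s_Y(t)(\rho+\kappa), \]
that is,
\[ \psi_Y\ \ge\ p_Y(d+t)\big(\eps_X(W)-\eps_Y(WR_t)\big)-s_Y(t)\big(\kappa+\eps_X(W)\big). \]
The last term is $O(\psi_C)$. If $Y=X$, then $\eps_X(W)-\eps_Y(WR_t)\ge-O(\psi_C/d^2)$ by \eqref{E4}. If $Y\ne X$, then $\eps_Y(WR_t)\le\heps_Y(W)+O(\psi_C/d^2)$ by \eqref{E2} and \eqref{E4}. Moreover, for $\omega\le1/2$, Lemmas \ref{Sharp} and \ref{Main} give
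\[ \eps_X(W)-\heps_Y(W)\ \ge\ -\frac{\omega}{1-\omega}\big(\eps_X(W)-\heps_C(W)\big)\ \ge\ -O(\omega\psi_C/d). \]
In both cases
\[ f_{Y,t}(G)\ \ge\ -O\big(\omega d^{k-1}+d^{k-2}\big)\,f_{C,t}(G), \]
with an implied constant independent of $\omega$. Choosing first $\omega$ small and then $d$ large, we obtain (A3). Thus $M$ is $d$-admissible.

Next, let $G\neq0$. Since $h^0\ge\chi$ on a curve,
\[ \rk G\cdot\big(p^M_C(t)-p^G_C(t)\big)\ \ge\ f_{C,t}(G)\ \ge\ 0. \]
The left side is a positive multiple of $\mu(M)-\mu(G)$, so $M$ is slope semistable.

Suppose finally that $\mu(G)=\mu(M)$. Then $f_{C,t}(G)=0$, and hence $g=\kappa=\eps_X(W)=0$. By \eqref{rkG}, $\rk G=\rho\,(p_X(d)-1)$, so $\rho>0$. Applying \eqref{E4} repeatedly, we get $\dim WR_e^{\,m}=\rho\,p_X(d+me)$ for all $m\ge0$. As $W$ generates $F(d)$, this means that $p^F=p^E$. If $E$ is Gieseker stable, it follows that $\rho=\rk E$, and so $\rk G=\rk M$. Thus $M$ is slope stable.
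\end{proof}

\begin{proof}[Proof of Lemma \ref{Main}]
In this proof we write $Q$ for $Q_W$, and we abbreviate
\[ \sigma=\sigma_{C,t}(Q,W),\qquad \heps=\heps_C(W),\qquad \lambda=\lambda_C=p_C(d+\beta)-s_C(\beta). \]
Thus $\lambda$ is of exact order $d$. Restrictions are taken as sections of $Q$, unless marked with a superscript $E$. We prove two lower bounds for $\sigma$ and one for $\eps_X(W)$, and then combine them.

\smallskip\noindent\textit{Step 1: a first bound.} Let $N$ be the dimension of the kernel of $W|_C\to W|^E_C$. Then $\dim(WR_\beta)|_C\ge N+\dim(WR_\beta)|^E_C$. Since $\sigma\ge\sigma_{C,\beta}(Q,W)$, this gives
\begin{equation}\label{First}
\sigma\ \ge\ \lambda(\rho-\heps)+N-s_C(\beta)(\kappa+\heps).
\end{equation}

\smallskip\noindent\textit{Step 2: division by $q$ equations.} Choose generic divisors $h_1,\dots,h_q$ of degree $j$. Let $W^\circ\subseteq W$ consist of the elements that vanish on all of them as sections of $E(d)$. We identify $W^\circ$ with $(W:h_1\cdots h_q)\subseteq H^0(F(d-qj))$. A curve slice in $h_l$ of the type of $C$ is generic relative to $(Q,W)$, so the restriction of $W^\circ$ to it has dimension at most $N$.

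Let $\xi>0$ be a small constant, to be fixed in Step 5. By Lemma \ref{Interp} there is a subspace $W'\subseteq W^\circ$, of codimension $O_\xi(N)$, whose rank in $Q$ at a generic point of each $h_l$ is at most $\xi N$. (Only the constants marked with $\xi$ depend on it.) Let $Q'\subseteq Q$ be the saturation of the subsheaf generated by $W'$, and put $Q''=Q/Q'$. Viewing $W'$ inside $H^0(F(d-qj))$, set
\[ \heps'=\heps_C(W'),\qquad x=\kappa+\heps'. \]
By \eqref{E3}, $\heps=O(\heps')$, so $\kappa+\heps=O(x)$.

We claim that
\begin{equation}\label{Quot}
\sigma_{C,\beta}(Q'',W)\ \ge\ \tfrac13\rk Q''-\tfrac43\,\xi N.
\end{equation}
If $T\subseteq W^*$ is a subspace and $z$ is then chosen generic, the maximality of $W$ gives
\[ \dim(T\cap Q^*_z)\ =\ \rk Q-\rk Q_{T^\perp}\ \le\ \tfrac12\dim T. \]
Let $z,z_1,z_2$ be a triple of points that is generic relative to $(Q,W)$. The spaces $Q^*_z\cap Q^*_{z_1}$ and $Q^*_z\cap Q^*_{z_2}$ both have dimension $\tau(Q)$. Taking $T$ to be the first, we see that they meet in dimension at most $\tau(Q)/2$. Hence
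\[ \dim\big(Q^*_z\cap(Q^*_{z_1}+Q^*_{z_2})\big)\ \ge\ \tfrac32\,\tau(Q). \]
We may take $z_1,z_2$ to be generic points of $h_1$, and $z$ a generic point of $X$. The elements of $W'$ vanishing at $z_1$ and $z_2$ then have rank at least $\rk Q'-2\xi N$ at $z$. So the left side is at most $\rk Q''+2\xi N$. Since $\tau(Q'')\le\tau(Q)$, the claim follows from \eqref{sigma}.

\smallskip\noindent\textit{Step 3: a second bound.} Take $C$ generic relative to all of the above. The set $\Gamma=C\cap(h_1\cup\dots\cup h_q)$ consists of $\nu=qj\deg\OO_C(1)$ points, and $s_C(t)=s_C(\beta)+\nu$. By \eqref{a.large},
\[ \nu_0:=\nu-s_C(\beta)\ \ge\ 1. \]
We filter $(WR_t)|_C$ in three stages.
\begin{itemize}
\item It maps onto $\bigoplus_{z\in\Gamma}Q|_z$, because $H^1(\OO_C(\beta))=0$. This contributes $\nu\rk Q$.
\item The kernel contains $h_1\cdots h_q(WR_\beta)|_C$. So its image in $H^0(Q''(t)|_C)$ has dimension at least $s_C(\beta)\rk Q''+\sigma_{C,\beta}(Q'',W)$.
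\item The kernel of this second map contains the elements of $(W'R_t)|_C$ that vanish on $\Gamma$. These form a space of dimension at least $\dim(W'R_t)|_C-\nu\xi N$.
\end{itemize}
By \eqref{sigma} applied to $(Q',W')$, and since $p_C(d-qj+\beta)=\lambda-\nu_0$,
\[ \dim(W'R_t)|_C\ \ge\ \nu\rk Q'+\dim(W'R_\beta)|^E_C\ =\ \nu\rk Q'+(\lambda-\nu_0)(\rho-\heps'). \]
Adding the three contributions and subtracting $s_C(t)\rk Q$, we get
\[ \sigma\ \ge\ \lambda(\rho-\heps')+\sigma_{C,\beta}(Q'',W)+\nu_0\,y-\nu\xi N,\qquad\text{where } y=\rk Q'-(\rho-\heps'). \]
The subsheaf of $E$ determined by $W'$ has rank at most $\rk Q'$, so $y\ge0$ by \eqref{E2} applied to that subsheaf. Also $y+\rk Q''=x$. So \eqref{Quot} gives
\begin{equation}\label{Second}
\sigma\ \ge\ \lambda(\rho-\heps')+x/3-O(\xi N).
\end{equation}

\smallskip\noindent\textit{Step 4: the size of $W$.} Applying \eqref{E1} $q$ times, we get
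\[ \eps_X(W)\ =\ (1-\Pi)\,\eps_X(W^\circ)+\sum_{l=1}^q\Pi_l\,\eps_{X\cap h_l}(W:h_1\cdots h_{l-1}), \]
with weights $\Pi_l\ge0$ whose sum is $\Pi=O(1/d)$. By \eqref{E2}, \eqref{E3}, \eqref{E4} and the choice of $j$, each of the numbers $\eps_{X\cap h_l}(W:h_1\cdots h_{l-1})$ is at least $(1-O(1/d))\heps$. Next, $\eps_X(W^\circ)\ge\eps_X(W')-O_\xi(N/d^n)$, and $\eps_X(W')\ge\heps'$ by Lemma \ref{Sharp}. Hence
\begin{equation}\label{Third}
\eps_X(W)\ \ge\ (1-\Pi)\,\heps'+\Pi\,\heps-O(x/d^2)-O_\xi(N/d^2).
\end{equation}

\smallskip\noindent\textit{Step 5: conclusion.} Recall that $\psi_C=\sigma-\lambda\rho+\lambda\eps_X(W)$. Add $\Pi$ times \eqref{First}, $1-\Pi$ times \eqref{Second}, and $\lambda$ times \eqref{Third}. The terms $\lambda\heps$ and $\lambda\heps'$ cancel, leaving
\begin{equation}\label{Sum}
\psi_C\ \ge\ x/3-O(x/d)-O(\xi N)-O_\xi(N/d).
\end{equation}
On the other hand, \eqref{First} by itself gives
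\begin{equation}\label{Alone}
N+\lambda\big(\eps_X(W)-\heps\big)\ \le\ \psi_C+O(x).
\end{equation}
As $\eps_X(W)\ge\heps$, it follows that $N\le\psi_C+O(x)$. Substitute this in \eqref{Sum}, and choose first $\xi$ small and then $d$ large. We find that $\psi_C\ge x/5\ge0$. Hence $\kappa+\heps=O(\psi_C)$, and \eqref{Alone} now gives $d(\eps_X(W)-\heps)=O(\psi_C)$. The lemma follows.
\end{proof}

\section{Complements}

Here we show that the twist in Theorem \ref{ThmA} cannot in general be moved off the ray of the polarization, and we list some questions that remain.

\subsection{Other polarizations}

We use multigraded regularity on $X=\PP^1\times\PP^1$. Call a sheaf $F$ \textit{regular} if $H^i(F(-u,-v))=0$ whenever $i>0$, $u,v\ge0$ and $u+v=i$. By \cite[Theorem 2.1]{HSS}, a regular sheaf $F$ is globally generated; moreover, for $u,v\ge0$ the twist $F(u,v)$ is regular and the map $H^0(F)\otimes H^0(\OO(u,v))\to H^0(F(u,v))$ is surjective. It follows that $F$ has no higher cohomology, and that $M_F(1,1)$ is again regular.

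\begin{proof}[Proof of Proposition \ref{PropC}]
Let $F_0$ be $\OO(-1,0)$ or $\OO(0,-1)$, embedded in $G_0=\OO_X$. Put $F_i=M^i_L(F_0)$ and $G_i=M^i_L(G_0)$, so that $F_i\subseteq G_i$. By the remarks above, all the sheaves $F_i\otimes L$ and $G_i\otimes L$ are regular.

Let $B_i$ stand for either $F_i$ or $G_i$, and put $r(B_i)=\rk B_i$ and $x(B_i)=-c_1(B_i)\cdot L$. We have
\begin{equation}\label{c1}
c_1(B_{i+1})=-c_1(B_i)-r(B_i)L,
\end{equation}
and $\chi(B_i)=0$ for $i\ge1$. Write $N=h^0(L)=(\alpha+1)(\beta+1)$. By Riemann--Roch, for $i\ge1$,
\[ \begin{pmatrix}r(B_{i+1})\\ x(B_{i+1})\end{pmatrix}=\begin{pmatrix}N-2&-1\\ L^2&-1\end{pmatrix}\begin{pmatrix}r(B_i)\\ x(B_i)\end{pmatrix}. \]
The determinant of this matrix is $g=(\alpha-1)(\beta-1)$. Hence
\[ D_i:=r(F_i)\,x(G_i)-r(G_i)\,x(F_i)\ =\ g^{i-1}D_1. \]
Since $2\le L^2\le2(N-4)$, induction on $i\ge1$ shows that $0\le x(G_i)\le2r(G_i)$ and $r(G_{i+1})\ge(N-4)r(G_i)$. As $N-4>g$, we conclude that $D_i/r(G_i)\to0$.

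Now write $A=cL+A'$ with $c\in\mathbf{Q}$ and $A'\cdot L=0$. By hypothesis $A'\ne0$. By \eqref{c1}, $c_1(G_i)\cdot A'=0$ and $c_1(F_i)\cdot A'=(-1)^ic_1(F_0)\cdot A'$. Therefore
\[ c_1(F_i)\cdot A-r(F_i)\,\mu_A(G_i)\ =\ \frac{c\,D_i}{r(G_i)}+(-1)^i\,c_1(F_0)\cdot A'. \]
For the two choices of $F_0$, the numbers $c_1(F_0)\cdot A'$ are non-zero and of opposite signs, because $A'\neq0$ and $A'\cdot L=0$. So for every large $i$, one of the two subsheaves $F_i$ destabilizes $G_i$.
\end{proof}

\subsection{Questions}

On a curve, Butler's theorem gives the explicit bound $2g+2$. We have not obtained a comparable value for $d_0$.

\begin{problem}
Suppose that $X$ is smooth and $A$ is very ample. Find an explicit $d_0$ in Corollary \ref{CorB}. Can it be taken linear in the regularity of $\OO_X$?
\end{problem}

Proposition \ref{PropC} leaves open two ways of allowing a general twist $L_d=dA+P$ at every stage.

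\begin{problem}
For $d\gg0$, are all the bundles $M^i_{L_d}(\OO_X)$ stable with respect to $L_d$ itself? If $\dim X\ge3$, are they all stable with respect to $A$?
\end{problem}

\begin{thebibliography}{ELM}

\bibitem[Bu]{Bu} D.~C. Butler, Normal generation of vector bundles over a curve, \textit{J. Differential Geom.} \textbf{39} (1994), 1--34.

\bibitem[Coa]{Coa} I. Coand\u{a}, On the stability of syzygy bundles, \textit{Internat. J. Math.} \textbf{22} (2011), 515--534.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves, in \textit{Complex projective geometry}, London Math. Soc. Lecture Note Ser. 179 (1992), 149--156.

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld and Y. Mustopa, Stability of syzygy bundles on an algebraic surface, \textit{Math. Res. Lett.} \textbf{20} (2013), 73--80.

\bibitem[Fl]{Fl} H. Flenner, Restrictions of semistable bundles on projective varieties, \textit{Comment. Math. Helv.} \textbf{59} (1984), 635--650.

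\bibitem[Gr]{Gr} M. Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in \textit{Algebraic curves and projective geometry (Trento, 1988)}, Lecture Notes in Math. 1389 (1989), 76--86.

\bibitem[He]{He} M. Hering, Multigraded regularity and the Koszul property, arXiv:0712.2251.

\bibitem[HSS]{HSS} M. Hering, H. Schenck and G.~G. Smith, Syzygies, multigraded regularity and toric varieties, \textit{Compos. Math.} \textbf{142} (2006), 1499--1506.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Mo1]{Mo1} S. Mondal, Asymptotic stability of syzygy bundles of Ulrich bundles, arXiv:2606.28861.

\bibitem[Mo2]{Mo2} S. Mondal, Stability of syzygy bundles of Gieseker stable sheaves on surfaces, arXiv:2612.40463.

\bibitem[Re1]{Re1} N. Rekuski, Stability of kernel sheaves associated to rank one torsion-free sheaves, arXiv:2303.13459.

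\bibitem[Re2]{Re2} N. Rekuski, Stability of kernel sheaves on del Pezzo surfaces, arXiv:2305.16306.

\end{thebibliography}

\end{document}
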